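\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}_+}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\rch}{{\rm ch}}
\newcommand{\rne}{{\rm ne}}
\newenvironment{proof}{\par\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}

\title{Quantum Reduction for Affine Superalgebras\\ via a Positive Gradation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Kac--Roan--Wakimoto theorem on quantum reduction. The BRST complex carries a positive gradation which forbids all anomalies involving the BRST field. What remains of the proof takes place in a finite-dimensional Lie superalgebra.
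\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Feigin and Frenkel \cite{FF} obtained the principal $W$-algebras as the homology of a BRST complex, and de Boer and Tjin \cite{BT} extended their method to other integral gradations. Half-integral gradations require additional neutral ghosts. These appear in the work of Sevrin and Troost \cite{ST}, and the general construction is due to Kac, Roan and Wakimoto \cite{KRW}. To a quadruple $(\g,x,f,k)$ they attach a vertex algebra
\[
\C(\g,x,f,k)=V_k(\g)\otimes F(A_\rch)\otimes F(A_\rne)
\]
with an odd field $d$. Their main theorem, by which we mean Theorems 2.1--2.4 of \cite{KRW} taken together, says the following.
\begin{itemize}
\item[(I)] $[d_\lambda d]=0$. Hence $d_0=d_{(0)}$ is a differential, and its $0$th homology is a vertex algebra $W_k(\g,x,f)$.
\item[(II)] An explicit energy-momentum field $L$, of explicit central charge, is $d_0$-closed.
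\item[(III)] Each $v$ in the centralizer of $x$ and $f$ gives a $d_0$-closed current $J^{\{v\}}$, and the brackets of these currents with each other and with $L$ are explicit.
\end{itemize}

The original proof of (I) quotes the nilpotency of the standard BRST operator and computes the remaining brackets in structure constants. For (III), the bracket $[d_\lambda J^{\{v\}}]$ is expanded into eight sums, which are shown to cancel. The sequel \cite{KW2} refers back to these calculations.

The shortest route to (I) that we have found in the literature starts from Arakawa's observation \cite[Section 3]{Ar} that the neutral ghosts form a module over the loop algebra of $\g_+$. This makes $d_0$ a case of Feigin's semi-infinite differential \cite{F}, whose square is known to vanish by two methods. One uses the Wick theorem and identifies the double contractions with the Killing form of $\g_+$ \cite[Section 3]{GMS}. The other characterizes the differential by the Cartan identity, and needs the algebra of ghost currents together with its $2$-cocycle; see \cite{Ak} and \cite[Section 3.8]{BD}. Both must deal with an anomaly, and (II) and (III) are left to separate arguments.

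In the present paper one observation disposes of the anomalies in all three statements. The conformal weights on $\C(\g,x,f,k)$ belong to a one-parameter family of gradations. For small values of the parameter all generators have positive degree, while all terms of $d$ have degree at most $1$. An anomaly would have degree at most $0$ and non-zero charge, so there is none. We then write
\[
d=\mu(\gamma)-\tfrac12\varphi([\gamma,\gamma]),
\]
where $\gamma$ is an odd element of $\g_+$ with ghost coefficients and $\mu,\varphi$ are linear maps. Statement (I) follows from $[[\gamma,\gamma],\gamma]=0$, the field $L$ is closed because $d$ has conformal weight $1$, and the currents are closed because $\gamma$ is invariant. We do not use the nilpotency of the standard BRST operator, the Cartan identity, the ghost currents of $\g_+$, or any multiple contraction with $d$.

Several ingredients are borrowed. The map $\mu$ is the module structure of \cite{Ar}. The ghost $\gamma$ is customary in physics (see, e.g., \cite{ST}), and $[[\gamma,\gamma],\gamma]=0$ is the classical reason why the Chevalley--Eilenberg differential squares to zero. Shifting conformal weights by a small multiple of a current is also a known device; Dong, Li and Mason \cite{DLM} use it for affine $s\ell_2$. Our contribution is to apply this shift to the BRST complex, where it replaces the anomaly calculations.

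In Section 1 we collect the textbook facts that we use. In Section 2 we prove the four theorems in full, with the numbering and signs of \cite{KRW}. Theorem 2.2 and Theorem 2.4(b),(c) do not involve $d$; their proofs are routine and are included for completeness. Section 3 illustrates the argument for $spo(2|1)$. The applications to characters in \cite[Section 3]{KRW} are not reproved here, and in Section 4 we point out that one of them needs a correction.

The ground field is $\CC$. We write $p(a)$ for the parity of $a$, and formulas containing parities are stated for homogeneous elements.

\section{An Overview of Free Fields and Currents}

Our reference for this section is \cite{K}. In a vertex algebra we write $[a_\lambda b]=\sum_{n\ge0}\frac{\lambda^n}{n!}a_{(n)}b$ and $ab$ for the normally ordered product $a_{(-1)}b$. Longer products are nested from the right. We have
\begin{align}
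[a_{(m)},b_{(n)}]&=\sum_{j\ge0}\binom mj(a_{(j)}b)_{(m+n-j)},\label{comm}\\
[a_\lambda b]&=-(-1)^{p(a)p(b)}[b_{-\lambda-\partial}\,a].\label{skew}
\end{align}
By (\ref{comm}), $a_{(0)}$ is a derivation of all products, and $(a_{(0)}b)_{(0)}=[a_{(0)},b_{(0)}]$.

An energy-momentum field of central charge $c$ is a field $L$ with $[L_\lambda L]=(\partial+2\lambda)L+\frac{c}{12}\lambda^3$. A field $a$ is primary of conformal weight $\Delta$ if $[L_\lambda a]=(\partial+\Delta\lambda)a$.

\medskip\noindent{\bf Example 1.1} (free superfermions). Let $A$ be a superspace with an even skew-supersymmetric form $\langle\,,\rangle$. The vertex algebra $F(A)$ is generated by $A$, with $[\xi_\lambda\eta]=\langle\xi,\eta\rangle$. As a space it consists of the supersymmetric polynomials in the $\partial^n\xi$. The operator $\xi_{(-1)}$ is multiplication by $\xi$, and for $n\geq0$ the operator $\xi_{(n)}$ is the derivation $\partial^m\eta\mapsto n!\,\delta_{mn}\langle\xi,\eta\rangle$.

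Let $P$ be a polynomial without derivatives and let $\xi,\eta\in A$. By (\ref{skew}), $[P_\lambda\xi]$ does not depend on $\lambda$, and it is found by contracting $\xi$ with one factor at a time:
\begin{equation}\label{single}
(P\eta)_{(0)}\xi=\langle\eta,\xi\rangle P+(-1)^{p(\eta)p(\xi)}(P_{(0)}\xi)\eta .
\end{equation}
If $P$ is quadratic, (\ref{comm}) gives
\begin{equation}\label{double}
P_{(n)}(\xi\eta)=\delta_{n1}\langle P_{(0)}\xi,\eta\rangle\qquad(n\ge1).
\end{equation}
If $\xi,\eta$ are primary of weights $\Delta,\Delta'$, it gives
\begin{equation}\label{Lquad}
[L_\lambda(\xi\eta)]=(\partial+(\Delta+\Delta')\lambda)(\xi\eta)+\lambda^2(\Delta-\tfrac12)\langle\xi,\eta\rangle .
\end{equation}

There are two standard energy-momentum fields. If $\{\Phi_i\}$ and $\{\Phi^i\}$ are bases of $A$ with $\langle\Phi_i,\Phi^j\rangle=\delta_{ij}$, then $\frac12\sum_i(\partial\Phi^i)\Phi_i$ has central charge $-\frac12\sdim A$, and all $\Phi_i$ are primary of weight $\frac12$. If $A$ has a basis of isotropic vectors $\varphi,\varphi^*$ with $\langle\varphi,\varphi^*\rangle=1$, then
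\[
-m\,\varphi^*\partial\varphi+(1-m)(\partial\varphi^*)\varphi\qquad(m\in\CC)
\]
has central charge $(-1)^{p(\varphi)}(12m^2-12m+2)$, and $\varphi,\varphi^*$ are primary of weights $1-m$ and $m$.

\medskip\noindent{\bf Example 1.2} (currents). Let $\g$ be a simple finite-dimensional Lie superalgebra with a non-degenerate even supersymmetric invariant form $(.|.)$. The vertex algebra $V_k(\g)$ is freely generated by $\g$, with $[u_\lambda v]=[u,v]+\lambda k(u|v)$. Let $2h^\vee$ be the eigenvalue of the Casimir operator on $\g$. Then \cite{KW1}
\begin{equation}\label{killing}
\str_\g(\ad u)(\ad v)=2h^\vee(u|v).
\end{equation}
For $k\ne-h^\vee$ the Sugawara field $L^\g$ is an energy-momentum field of central charge $k\sdim\g/(k+h^\vee)$, and all $u\in\g$ are primary of weight $1$. If $x\in\g$ is even, then $L^\g+\partial x$ is an energy-momentum field whose central charge is that of $L^\g$ minus $12k(x|x)$, and
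\begin{equation}\label{Lu}
[(L^\g+\partial x)_\lambda u]=\partial u+\lambda(u-[x,u])-\lambda^2k(x|u).
\end{equation}

\section{The Quantum Reduction}

\subsection{The complex and its positive gradation}

Let $\g$ be as in Example 1.2, let $k\neq-h^\vee$, and let $x,f\in\g$ be even elements such that:
\begin{itemize}
\item[(A1)] $\g=\bigoplus_{m\in\frac12\ZZ}\g_m$, where $\ad x$ acts on $\g_m$ as $m$;
\item[(A2)] $f\in\g_{-1}$;
\item[(A3)] $\ad f:\g_{1/2}\to\g_{-1/2}$ is bijective.
\end{itemize}
Put $\g_\pm=\bigoplus_{\pm m>0}\g_m$. Choose a basis $\{u_i\}_{i\in S}$ of $\g_+$ with $u_i\in\g_{m_i}$ of parity $p_i$. Write $[u_i,u_j]=\sum_l c^l_{ij}u_l$ and $S'=\{i\mid m_i=\frac12\}$. By (A3), the form $\langle a,b\rangle=(f|[a,b])$ on $\g_{1/2}$ is non-degenerate.

The space $A_\rch$ has a basis $\varphi_i,\varphi_i^*$ $(i\in S)$ of parity $p_i+1$, with $\langle\varphi_i,\varphi_j^*\rangle=\delta_{ij}$ and $\langle\varphi_i,\varphi_j\rangle=\langle\varphi_i^*,\varphi_j^*\rangle=0$. The space $A_\rne$ has a basis $\Phi_i$ $(i\in S')$ of parity $p_i$, with $\langle\Phi_i,\Phi_j\rangle=\langle u_i,u_j\rangle$. Its dual basis $\Phi^j$ is defined by $\langle\Phi_i,\Phi^j\rangle=\delta_{ij}$. Let
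\[
\C=V_k(\g)\otimes F(A_\rch)\otimes F(A_\rne).
\]
We give $\varphi_i$ charge $1$, $\varphi_i^*$ charge $-1$, and the other generators charge $0$. The BRST field is the following odd field of charge $-1$:
\begin{equation}\label{d}
\begin{split}
d={}&\sum_{i\in S}(-1)^{p_i}u_i\varphi_i^*-\frac12\sum_{i,j,l\in S}(-1)^{p_ip_l}c^l_{ij}\varphi_l\varphi_i^*\varphi_j^*\\
&+\sum_{i\in S}(f|u_i)\varphi_i^*+\sum_{i\in S'}\varphi_i^*\Phi_i .
\end{split}
\end{equation}

For a real number $\epsilon$ let
\begin{equation}\label{deg}
\begin{gathered}
\deg u=1-\epsilon m\quad(u\in\g_m),\qquad \deg\Phi_i=\tfrac12,\\
\deg\varphi_i=1-\epsilon m_i,\qquad \deg\varphi_i^*=\epsilon m_i .
\end{gathered}
\end{equation}
The brackets of the generators are homogeneous. Hence this defines a gradation of $\C$ in which $\partial$ has degree $1$ and $\deg a_{(n)}b=\deg a+\deg b-n-1$. The four sums in (\ref{d}) have degrees
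\begin{equation}\label{degd}
1,\qquad 1,\qquad \epsilon,\qquad \tfrac12(1+\epsilon).
\end{equation}
Unless another value is named, we fix $0<\epsilon<1$ so small that $\epsilon|m|<\frac12$ whenever $\g_m\ne0$.

\begin{lemma}\label{pos}
Let $a$ and $b$ be sums of fields of degrees at most $r$ and at most $r'$, respectively. If their charges have non-zero sum, then $a_{(n)}b=0$ for $n\ge r+r'-1$.
\end{lemma}

\begin{proof}
All generators have positive degree, so a sum of fields of degree $\le0$ is a constant. Constants have charge $0$.
\end{proof}

Next we remove the indices from (\ref{d}). Let $\PP\subset\C$ be the algebra of polynomials in the $\varphi_i^*$, without derivatives. Then $\tg=\g_+\otimes\PP$ is a Lie superalgebra, with
\[
[a\otimes s,b\otimes t]=(-1)^{p(s)p(b)}[a,b]\otimes st .
\]
A derivation $\theta$ of $\C$ which preserves $\PP$ acts on $\tg$ as the derivation $a\otimes s\mapsto(-1)^{p(\theta)p(a)}a\otimes\theta s$. The subalgebra $\g_0$ acts on $\tg$ by derivations through the first factor.

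Define linear maps $\varphi,\Psi,\mu:\g_+\to\C$ by
\[
\varphi(u_i)=\varphi_i,\qquad \Psi(u_i)=(-1)^{p_i}\Phi_i,\qquad \mu(a)=a+(f|a)+\Psi(a),
\]
where $\Phi_i=0$ for $i\notin S'$. Extend $\varphi$ and $\mu$ to $\tg$ by $\varphi(a\otimes s)=\varphi(a)s$ and $\mu(a\otimes s)=\mu(a)s$. The odd element
\[
\gamma=\sum_{i\in S}(-1)^{p_i}u_i\otimes\varphi_i^*
\]
satisfies $[\gamma,\gamma]=\sum_{i,j,l}(-1)^{p_ip_l}c^l_{ij}\,u_l\otimes\varphi_i^*\varphi_j^*$. Since $(f|u_i)=0$ for odd $u_i$, and $\Phi_i\varphi_i^*=\varphi_i^*\Phi_i$, formula (\ref{d}) becomes
\begin{equation}\label{dXY}
d=X-\tfrac12Y,\qquad X=\mu(\gamma),\qquad Y=\varphi([\gamma,\gamma]).
\end{equation}

\begin{lemma}\label{maps}
Let $y,y'\in\tg$.

{\rm(a)} $[\mu(y)_\lambda\mu(y')]=\mu([y,y'])$.

{\rm(b)} The derivation $\varphi(y)_{(0)}$ preserves $\PP$, and $\varphi(y)_{(0)}\gamma=(-1)^{p(y)}y$.
\end{lemma}

\begin{proof}
(a) For $a,b\in\g_+$ we have $(a|b)=0$, $\Psi([a,b])=0$ and $[\Psi(a)_\lambda\Psi(b)]=(f|[a,b])$. Hence $[\mu(a)_\lambda\mu(b)]=\mu([a,b])$. This extends to $\tg$, because the elements of $\PP$ have zero brackets with each other and with $\mu(\g_+)$.

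(b) Let $y=\sum_l u_l\otimes s_l$, so that $p(s_l)=p(y)+p_l$. Then $\varphi(y)=\sum_l(-1)^{(p_l+1)p(y)}s_l\varphi_l$, and (\ref{single}) gives $\varphi(y)_{(0)}\varphi_l^*=(-1)^{(p_l+1)p(y)}s_l$. As $\varphi(y)$ has parity $p(y)+1$, the term $u_l\otimes s_l$ occurs in $\varphi(y)_{(0)}\gamma$ with the sign
\[
(-1)^{p_l+(p(y)+1)p_l+(p_l+1)p(y)}=(-1)^{p(y)}.
\]
\end{proof}

\begin{theorem}\label{dd}
$[d_\lambda d]=0$.
\end{theorem}

\begin{proof}
By (\ref{degd}) and Lemma \ref{pos}, the brackets among $X$ and $Y$ do not depend on $\lambda$. In particular $X_{(0)}Y=Y_{(0)}X$, by (\ref{skew}). Since $Y_{(0)}$ kills $\mu(\g_+)$, Lemma \ref{maps} gives
\[
Y_{(0)}X=\mu(Y_{(0)}\gamma)=\mu([\gamma,\gamma])=X_{(0)}X .
\]
Therefore
\[
[d_\lambda d]=X_{(0)}X-Y_{(0)}X+\tfrac14Y_{(0)}Y=\tfrac14Y_{(0)}Y .
\]

The field $Y_{(0)}Y$ lies in $F(A_\rch)$ and has degree $1$ and charge $-2$. Note that $0<\deg\varphi_i^*<\frac12<\deg\varphi_j$. So a monomial of this field has no derivative, has at most one factor $\varphi_j$, and is not a product of two $\varphi_i^*$ alone. Thus $Y_{(0)}Y=\varphi(y)$ for some $y\in\tg$. By Lemma \ref{maps}(b) and the Jacobi identity,
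\[
\pm y=(Y_{(0)}Y)_{(0)}\gamma=2Y_{(0)}^2\gamma=2Y_{(0)}[\gamma,\gamma]=4[[\gamma,\gamma],\gamma]=0 .
\]
\end{proof}

By (\ref{comm}), the odd derivation $d_0=d_{(0)}$ has square zero on $\C$ and on every $\C$-module. Its homology in charge $0$ is the vertex algebra $W_k(\g,x,f)$.

\medskip\noindent{\bf Remark 2.1.} The proof of Theorem \ref{dd} does not use (A3), the simplicity of $\g$, or the condition $k\ne-h^\vee$. It applies without change to any $\ad x$-invariant subalgebra of $\g_+$ in place of $\g_+$.

\subsection{The energy-momentum field}

Let
\[
L=L^\g+\partial x+\sum_{i\in S}\bigl(-m_i\varphi_i^*\partial\varphi_i+(1-m_i)(\partial\varphi_i^*)\varphi_i\bigr)+\frac12\sum_{i\in S'}(\partial\Phi^i)\Phi_i .
\]

\begin{theorem}\label{vir}
{\rm(a)} $L$ is an energy-momentum field of $\C$, with central charge
\[
\frac{k\sdim\g}{k+h^\vee}-12k(x|x)-\sum_{i\in S}(-1)^{p_i}(12m_i^2-12m_i+2)-\frac12\sdim\g_{1/2}.
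\]

{\rm(b)} The fields $\varphi_i$, $\varphi_i^*$, $\Phi_i$ are primary of weights $1-m_i$, $m_i$, $\frac12$. A current $u\in\g_m$ has weight $1-m$, and it is primary unless $m=0$ and $(x|u)\ne0$.
\end{theorem}

\begin{proof}
The field $L$ is a sum of energy-momentum fields from Examples 1.1 and 1.2 lying in different tensor factors, so the central charges add up. Part (b) follows from Example 1.1 and (\ref{Lu}).
\end{proof}

In particular $L_{(0)}=\partial$, and the gradation by eigenvalues of $L_{(1)}$ is (\ref{deg}) with $\epsilon=1$.

\begin{theorem}\label{dL}
$[L_\lambda d]=(\partial+\lambda)d$, and $[d_0,L(z)]=0$.
\end{theorem}

\begin{proof}
Putting $\epsilon=1$ in (\ref{degd}), we get $L_{(1)}d=d$. The field $L$ has degree $2$ for every $\epsilon$, so $L_{(n)}d=0$ for $n\ge2$ by Lemma \ref{pos}. This proves the first formula. By (\ref{skew}) it gives $[d_\lambda L]=\lambda d$, whence $d_0L=0$.
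\end{proof}

\subsection{The currents of $W_k(\g,x,f)$}

For $v\in\g$ let $\bar v$ be the operator on $\g_+$ given by $\ad v$ followed by the projection along $\g_0+\g_-$. Write $\bar vu_j=\sum_ic_{ij}(v)u_i$, and put
\begin{gather*}
v^\rch=\sum_{i,j\in S}(-1)^{p_i}c_{ij}(v)\varphi_i\varphi_j^*,\qquad
v^\rne=-\frac12\sum_{i,j\in S'}(-1)^{p_i}c_{ij}(v)\Phi_i\Phi^j,\\
J^{(v)}=v+v^\rch,\qquad J^{\{v\}}=v+v^\rch+v^\rne .
\end{gather*}
Let $\g_0^f$ be the centralizer of $f$ in $\g_0$. For $v\in\g_0^f$ we have $(f|[v,\g])=0$, so $\ad v$ preserves the form $\langle\,,\rangle$ on $\g_{1/2}$.

\begin{lemma}\label{act}
Let $a\in\g_+$.

{\rm(a)} $v^\rch_{(0)}\varphi(a)=(-1)^{p(v)}\varphi(\bar va)$ for $v\in\g$, and $v^\rch_{(0)}\gamma=-[v,\gamma]$ for $v\in\g_0$.

{\rm(b)} $v^\rne_{(0)}\Psi(a)=\Psi([v,a])$ for $v\in\g_0^f$.
\end{lemma}

\begin{proof}
(a) We have $\langle\varphi_j^*,\varphi_j\rangle=(-1)^{p_j}$, and $p_i+p_j=p(v)$ whenever $c_{ij}(v)\neq0$. So (\ref{single}) gives the first formula. For $v\in\g_0$ we have $v^\rch=(-1)^{p(v)}\varphi([v,\gamma])$, and Lemma \ref{maps}(b) gives the second.

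(b) We may assume that $a\in\g_{1/2}$. Since $v^\rne=-\frac12\sum_{j\in S'}\Psi([v,u_j])\Phi^j$ and $\langle\Phi^j,\Psi(u_l)\rangle=-\delta_{jl}$, formula (\ref{single}) gives
\[
v^\rne_{(0)}\Psi(a)=\tfrac12\Psi([v,a])-\tfrac12\sum_{j\in S'}(-1)^{p_jp(a)}\langle[v,u_j],a\rangle\Phi^j .
\]
By invariance of the form, the second term is $\frac12\sum_j(-1)^{p_j}\langle u_j,[v,a]\rangle\Phi^j=\frac12\Psi([v,a])$.
\end{proof}

\begin{theorem}\label{cur}
{\rm(a)} If $v\in\g_0^f$, then $[d_\lambda J^{\{v\}}]=0$. Hence $J^{\{v\}}$ defines a field of $W_k(\g,x,f)$.

{\rm(b)} If $v\in\g_m$, then
\[
[L_\lambda J^{(v)}]=(\partial+(1-m)\lambda)J^{(v)}+\delta_{m0}\lambda^2\bigl(\tfrac12\str_{\g_+}\ad v-(k+h^\vee)(v|x)\bigr).
\]
For $m=0$ the same formula holds with $J^{\{v\}}$ in place of $J^{(v)}$.

{\rm(c)} If $v\in\g_m$, $w\in\g_{m'}$ and $mm'\ge0$, then
\[
[{J^{(v)}}_\lambda J^{(w)}]=J^{([v,w])}+\delta_{m0}\delta_{m'0}\lambda\bigl(k(v|w)+\str_{\g_+}(\ad v)(\ad w)\bigr).
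\]
If $v,w\in\g_0^f$, then
\[
[{J^{\{v\}}}_\lambda J^{\{w\}}]=J^{\{[v,w]\}}+\lambda\bigl(k(v|w)+\str_{\g_+}(\ad v)(\ad w)-\tfrac12\str_{\g_{1/2}}(\ad v)(\ad w)\bigr).
\]
\end{theorem}

\begin{proof}
(a) Let $\theta=J^{\{v\}}_{(0)}$. The field $J^{\{v\}}$ has degree $1$ and charge $0$, so $[{J^{\{v\}}}_\lambda d]=\theta d$ by Lemma \ref{pos}. Consider the derivation $\delta=\ad v+\theta$ of $\tg$. Lemma \ref{act} and the equality $(f|[v,\g])=0$ give
\[
\theta\mu(y)=\mu(\delta y),\qquad \theta\varphi(y)=(-1)^{p(v)}\varphi(\delta y)\qquad(y\in\tg),
\]
first for $y\in\g_+$ and then in general by the Leibniz rule. Lemma \ref{act}(a) also gives $\delta\gamma=0$, hence $\delta[\gamma,\gamma]=0$. So $\theta d=0$ by (\ref{dXY}), and (a) follows from (\ref{skew}).

(b) Apply (\ref{Lu}) to $v$ and (\ref{Lquad}) to the terms of $v^\rch$ and $v^\rne$. We obtain the stated weight, no contribution to $\lambda^2$ from $v^\rne$, and the coefficient
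\[
-k(x|v)+\sum_{i\in S}(-1)^{p_i}c_{ii}(v)\bigl(\tfrac12-m_i\bigr)
\]
of $\lambda^2$. It vanishes for $m\ne0$. For $m=0$, the duality between the $\g_0$-modules $\g_+$ and $\g_-$, together with (\ref{killing}), gives
\[
\sum_{i\in S}(-1)^{p_i}m_ic_{ii}(v)=\tfrac12\str_\g(\ad x)(\ad v)=h^\vee(x|v).
\]

(c) We may treat the three tensor factors separately. If $mm'\ge0$, then $\overline{[v,w]}=[\bar v,\bar w]$, since $\g_+$ is a submodule of $\g$ over $\g_0+\g_+$ and a quotient module over $\g_0+\g_-$. The field $v^\rch_{(0)}w^\rch$ is a linear combination of the $\varphi_i\varphi_j^*$, and such a field is determined by the action of its zero mode on the $\varphi_j$. Hence Lemma \ref{act}(a) gives $v^\rch_{(0)}w^\rch=[v,w]^\rch$. In the same way Lemma \ref{act}(b) gives $v^\rne_{(0)}w^\rne=[v,w]^\rne$ for $v,w\in\g_0^f$.

By (\ref{double}) and Lemma \ref{act}, the only other products are
\begin{align*}
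v^\rch_{(1)}w^\rch&=\sum_{i,j\in S}(-1)^{p_j}c_{ji}(v)c_{ij}(w)=\str_{\g_+}\bar v\bar w,\\
v^\rne_{(1)}w^\rne&=-\frac12\sum_{j\in S'}\langle\Psi([v,[w,u_j]]),\Phi^j\rangle=-\tfrac12\str_{\g_{1/2}}(\ad v)(\ad w).
\end{align*}
Finally, $\str_{\g_+}\bar v\bar w$ and $(v|w)$ vanish unless $m+m'=0$, which forces $m=m'=0$.
\end{proof}

\section{The Example of $spo(2|1)$}

Here $\g_+$ is spanned by an odd vector $u_1\in\g_{1/2}$ and by $u_2=[u_1,u_1]\in\g_1$. We normalize $(f|u_2)=1$ and write $\Phi=\Phi_1$. Then
\begin{gather*}
\gamma=-u_1\otimes\varphi_1^*+u_2\otimes\varphi_2^*,\qquad [\gamma,\gamma]=u_2\otimes(\varphi_1^*)^2,\\
X=-(u_1-\Phi)\varphi_1^*+(u_2+1)\varphi_2^*,\qquad Y=\varphi_2(\varphi_1^*)^2 .
\end{gather*}
Thus $X-\frac12Y$ is the field $d$ of \cite[Section 6]{KRW}. We may take $\epsilon=\frac13$. The fields $u_1,u_2,\Phi,\varphi_2,\varphi_1^*,\varphi_2^*$ then have degrees $\frac56,\frac23,\frac12,\frac23,\frac16,\frac13$, and the proof of Theorem \ref{dd} reduces to
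\[
X_{(0)}X=Y_{(0)}X=(u_2+1)(\varphi_1^*)^2,\qquad Y_{(0)}Y=0 .
\]

\section{A Remark on the Character Formulas}

We use the notation of \cite[Section 3]{KRW}. Theorem 3.1 there expresses the Euler--Poincar\'e character $\rch_{H(M)}$ of a highest weight module $M$ through a specialization of $\widehat R\,\rch_M$. Theorem 3.2 there asserts that $\rch_{H(M)}\neq0$ if certain root spaces $\widehat\g_{-\beta}$ are not locally nilpotent on $M$. As printed, the two statements cannot both hold.

Indeed, let $\g=s\ell_3$ with $(\alpha_i|\alpha_i)=2$, and let $f$ be principal. The roots $\beta$ in question are $\beta_1=K-\alpha_1$, $\beta_2=K-\alpha_2$ and $\beta_1+\beta_2$. Choose $\Lambda$ of level $k\ne-3$ with $(\Lambda|\beta_1)=-1$ and $(\Lambda|\beta_2)\notin\ZZ$. Then $(\Lambda+\widehat\rho\,|\beta_1)=1$, so by \cite{KK} the Verma module $M(\Lambda)$ contains $M(\Lambda-\beta_1)$. The quotient $M$ satisfies
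\[
\widehat R\,\rch_M=e^\Lambda(1-e^{-\beta_1}).
\]
Since $(\beta_1|D+x)=0$, Theorem 3.1 of \cite{KRW} gives $\rch_{H(M)}=0$. On the other hand, $(\Lambda|\beta)$ is not a non-negative integer for any of the three roots $\beta$. Hence none of the $\widehat\g_{-\beta}$ acts nilpotently on the highest weight vector, and Theorem 3.2 of \cite{KRW} would give $\rch_{H(M)}\ne0$. This does not affect the theorems proved in Section 2.

\end{document}
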